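\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\mathrm{Re}}

\title[A short proof of Kaneko's bounds]{A short proof of Kaneko's bounds for the real part of cycle integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengoechea, Herrero and Imamo\u{g}lu showed that the real part of Kaneko's $\val$ function is smallest at the golden ratio and that, among Markov irrationalities, it is largest at the silver ratio. We give short proofs of both theorems, for every weakly holomorphic modular function $f$ with $f(e^{it})$ real and increasing on $[\pi/3,\pi/2]$. The lower bound comes from one telescoping identity and the upper bound from convexity. No numerical computation is needed.
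\end{abstract}

\maketitle

\section{Introduction}

Let $j(\tau)=e^{-2\pi i\tau}+744+\cdots$ be the modular invariant on the upper half-plane $\HH$. A real quadratic irrationality $w$ determines a closed geodesic on $\SL\backslash\HH$, and Kaneko \cite{Kan09} studied the average $\val(w)$ of $j$ along it. Write $\phi=\frac{1+\sqrt5}{2}$ and $\psi=1+\sqrt2$ for the golden and silver ratios. His experiments suggested that
\begin{enumerate}
\item[(I)] $\val(\phi)\leq\Re(\val(w))\leq 744$ for every $w$, and
\item[(II)] $\val(\phi)\leq\Re(\val(w))\leq\val(\psi)$ if $w$ is a Markov irrationality.
\end{enumerate}
The bound $744$ is due to Bengoechea and Imamo\u{g}lu \cite{BI20}. After partial results in \cite{BI20,Ben,BHIa}, the other bounds were established by Bengoechea, Herrero and Imamo\u{g}lu \cite{BHIb}. The aim of this note is to give simpler proofs of their two theorems. The first one reads as follows.

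\begin{theorem}[\cite{BHIb}]\label{thm:j-lower}
Every real quadratic irrationality $w$ satisfies $\Re(\val(w))\geq\val(\phi)$.
\end{theorem}

To state the second, begin with the list consisting of the two words $(1,1)$ and $(2,2)$, and repeatedly insert the concatenation $YX$ between any two neighbours $X,Y$. The Markov irrationalities are the purely periodic continued fractions $[\overline{a_1;a_2,\ldots,a_\ell}]$ whose periods arise in this way. We write $\M$ for the set they form. All we shall use is that their periods are made of blocks $(1,1)$ and $(2,2)$.

\begin{theorem}[\cite{BHIb}]\label{thm:j-upper}
Every $w\in\M$ satisfies $\val(\phi)\leq\Re(\val(w))\leq\val(\psi)$.
\end{theorem}

Both results are proved in \cite{BHIb} for a class of modular functions containing $j$, and we work in the same generality.

The proofs in \cite{BHIb}, which are the only ones we know of, express $\Re(\val(w))$ as the integral of $j$ against a probability density on an arc of the unit circle. They then show that the \emph{difference} of two such densities is monotonic. The normalizing constants are logarithms, and the resulting inequalities in two variables are settled in an appendix by numerical bounds for a series of auxiliary functions.

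We start from the same densities but consider their \emph{quotient}. The normalizing constants then play no role, and what remains is to determine the sign of a sum of values of a rational function over a periodic orbit of the Farey map. For Theorem \ref{thm:j-lower} this rational function is an increasing function times
\[
\delta(x)=\frac{x^2-x-1}{x^4+x^2+1}.
\]
Since $\delta$ changes sign at $\phi$ and sums to zero over every periodic orbit, the theorem follows with no case distinction. For Theorem \ref{thm:j-upper} the rational function is convex in $x+1/x$, as one sees from its power series.

Several ingredients are borrowed. The reduction of a cycle integral to one arc is from \cite{BI19,BI20}, and is traced in the latter to Kohnen and Zagier \cite{KZ84}. The formula for the real part is from \cite{BHIa} and its symmetrization from \cite{BHIb}; we include a proof. The idea of matching each bad term with a good one, which we use for the upper bound, is used in \cite{BHIb} for the lower bound. Subtracting a telescoping term in order to bound an orbit sum is a standard device in ergodic optimization (see \cite{Jen19}).

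\subsection{Outline of the paper}
Section \ref{sec:cycle} fixes the notation and states the general Theorems \ref{thm:lower} and \ref{thm:upper}. Section \ref{sec:formula} contains the formula for the real part and a criterion for comparing two densities. The two theorems are proved, step by step, in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Cycle integrals and the function $\val_f$}\label{sec:cycle}

Throughout, $f$ is a weakly holomorphic modular function for $\SL$ taking real values on the arc $C:=\{e^{it}:\pi/3\leq t\leq2\pi/3\}$. The words increasing and decreasing are meant in the weak sense.

To a real quadratic irrationality $w$ with Galois conjugate $\tilde w$ we attach the differential
\[
\eta_w:=\left(\frac1{\tau-\tilde w}-\frac1{\tau-w}\right)d\tau .
\]
Up to sign it equals $\sqrt D\,d\tau/Q(\tau,1)$, where $Q$ is a quadratic form with roots $w,\tilde w$ and $D$ is its discriminant. It satisfies $M^*\eta_{Mw}=\eta_w$ for $M\in\SL$. For a hyperbolic $A\in\SL$ fixing $w$, put
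\[
I_f(w,A):=\int_{\tau_0}^{A\tau_0}f\,\eta_w,\qquad
\val_f(w):=\frac{I_f(w,A)}{I_1(w,A)}.
\]
The integral does not depend on $\tau_0\in\HH$, and the quotient does not depend on $A$. The denominator is real: up to sign it is the hyperbolic translation length of $A$. Kaneko's function is $\val=\val_j$.

The definition gives $\val_f(Mw)=\val_f(w)=\val_f(\tilde w)$ for $M\in\SL$. Moreover, the identity $f(-\bar\tau)=\overline{f(\tau)}$ holds on $C$, where $-\bar\tau=-1/\tau$, and hence on all of $\HH$. It follows that $\val_f(-w)=\overline{\val_f(w)}$. As $-\phi=\tilde\phi-1$ and $-\psi=\tilde\psi-2$, the numbers $\val_f(\phi)$ and $\val_f(\psi)$ are real.

It is classical that $j(e^{it})$ increases from $0$ to $1728$ on $[\pi/3,\pi/2]$. Theorems \ref{thm:j-lower} and \ref{thm:j-upper} are therefore special cases of the next two statements.

\begin{theorem}\label{thm:lower}
If $f(e^{it})$ is increasing on $[\pi/3,\pi/2]$, then $\Re(\val_f(w))\geq\val_f(\phi)$ for all real quadratic irrationalities $w$.
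\end{theorem}

\begin{theorem}\label{thm:upper}
If $f(e^{it})$ is increasing on $[\pi/3,\pi/2]$, then $\val_f(\phi)\leq\Re(\val_f(w))\leq\val_f(\psi)$ for all $w\in\M$.
\end{theorem}

These are the general theorems of \cite{BHIb}. The further hypothesis $f\geq0$ on $C$ made there is immaterial, since one may add a constant to $f$.

\section{A formula for $\Re(\val_f(w))$ and a comparison criterion}\label{sec:formula}

Deleting an even number of initial partial quotients does not change the $\SL$-class of $w$. So we may assume that $w=[\overline{a_1;a_2,\ldots,a_\ell}]$ is purely periodic, with $\ell$ even. Put $w^\op:=[\overline{a_\ell;a_{\ell-1},\ldots,a_1}]$. By Galois' theorem on purely periodic continued fractions, $w^\op=-1/\tilde w$.

We use the Farey map in the form
\[
\sigma(x):=\max\left\{x-1,\frac1{x-1}\right\}\qquad(x>1).
\]
It lowers the first partial quotient of $x$ by one, or deletes it if it equals $1$. Hence $w$ is a periodic point, and $\sigma$ permutes the finite set
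\[
\Orb(w):=\{\sigma^k(w):k\geq0\}=\{v_i-m:1\leq i\leq\ell,\ 0\leq m<a_i\},
\]
where $v_i:=[\overline{a_i;a_{i+1},\ldots,a_{i+\ell-1}}]$ and indices are read modulo $\ell$. For instance, $\Orb(\phi)=\{\phi\}$ and $\Orb(\psi)=\{\sqrt2,\psi\}$.

Let $z(x):=x+1/x$. This function increases on $[1,\infty)$, and
\[
z(1)=2,\quad z(\sqrt2)=\sqrt{9/2},\quad z(\phi)=\sqrt5,\quad z(\psi)=\sqrt8,\quad z(\phi+1)=3.
\]
We write $z$ for $z(x)$ when $x$ is understood. Define $g:[-1,1]\to\mathbb R$ by $g(2\cos t):=f(e^{it})$. It is even because $f(-1/\tau)=f(\tau)$. The hypothesis of Theorems \ref{thm:lower} and \ref{thm:upper} says that $g$ is decreasing on $[0,1]$. Finally, set
\[
p_w(s):=\sum_{x\in\Orb(w)}\frac{z}{z^2-s^2}\quad(0\leq s\leq1),\qquad
E(w):=\frac{\int_0^1g(s)p_w(s)\,ds}{\int_0^1p_w(s)\,ds}.
\]

\begin{prop}\label{prop:formula}
The number $\Re(\val_f(w))$ is a convex combination of $E(w)$ and $E(w^\op)$. In particular, $\val_f(\phi)=E(\phi)$ and $\val_f(\psi)=E(\psi)$.
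\end{prop}

\begin{proof}
Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The matrix $A=T^{a_1}V^{a_2}\cdots T^{a_{\ell-1}}V^{a_\ell}$ fixes $w$. Spell it as $A_1\cdots A_n$ with $A_k\in\{T,V\}$, and for $0\leq k\leq n$ put
\[
M_k:=A_1\cdots A_k,\qquad x_k:=M_k^{-1}w=A_{k+1}\cdots A_nw,\qquad y_k:=-M_k^{-1}\tilde w .
\]
Then $x_0=x_n=w$ and $y_0=y_n=1/w^\op$. If $A_{k+1}=T$ we have $x_{k+1}=x_k-1$ and $y_{k+1}=y_k+1$. If $A_{k+1}=V$ the same relations hold between the reciprocals. All $x_k$ and $y_k$ are positive, so with $x^*:=\max\{x,1/x\}$ we get
\[
x_{k+1}^*=\sigma(x_k^*),\qquad y_k^*=\sigma(y_{k+1}^*).
\]
Thus, for $0\leq k<n$, the $x_k^*$ run a whole number $\alpha\geq1$ of times through $\Orb(w)$, and the $y_k^*$ run a whole number $\beta\geq1$ of times through $\Orb(w^\op)$.

Orient $C$ from $\rho=e^{2\pi i/3}$ to $e^{\pi i/3}=T\rho=V\rho$. The arcs $M_kC$ with $0\leq k<n$ form a path from $\rho$ to $A\rho$, whence $I_f(w,A)=\sum_{k=0}^{n-1}\int_Cf\,\eta_{x_k}$. On $C$ the parameter $s=2\cos t$ goes from $-1$ to $1$, and $|\tau-x|^2=x^2-sx+1$ for real $x$. Therefore
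\[
\Re(\eta_{x_k})=\frac12\,d\log\frac{y_k^2+sy_k+1}{x_k^2-sx_k+1}
=\frac12\left(\frac1{z(x_k)-s}+\frac1{z(y_k)+s}\right)ds .
\]
As $g$ is real and even, and $z(x)=z(x^*)$, we obtain
\[
\Re(I_f(w,A))=\int_0^1g(s)\big(\alpha\,p_w(s)+\beta\,p_{w^\op}(s)\big)\,ds .
\]
Dividing by the same formula for $f=1$ gives the proposition.
\end{proof}

To compare the averages $E(w)$ we introduce a weighted mean of $z^2$ over the orbit:
\[
\mu_w(s):=\frac{\sum_{x\in\Orb(w)}z^2\,\omega_s(z)}{\sum_{x\in\Orb(w)}\omega_s(z)},
\qquad\text{where}\quad\omega_s(z):=\frac z{(z^2-s^2)^2}.
\]

\begin{lemma}\label{lem:criterion}
Suppose that $g$ is decreasing on $[0,1]$. If $v,w$ are purely periodic and $\mu_v(s)\leq\mu_w(s)$ for all $s\in[0,1]$, then $E(v)\leq E(w)$.
\end{lemma}

\begin{proof}
From $p_w(s)=\sum(z^2-s^2)\omega_s(z)$ and $p_w'(s)=2s\sum\omega_s(z)$ we get
\[
\frac{p_w'(s)}{p_w(s)}=\frac{2s}{\mu_w(s)-s^2}\leq\frac{2s}{\mu_v(s)-s^2}=\frac{p_v'(s)}{p_v(s)}.
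\]
So $p_w/p_v$ is decreasing, as is $g$. As in the usual proof of Chebyshev's integral inequality, it follows that
\[
\int_0^1\!\!\int_0^1\big(g(s)-g(r)\big)\big(p_w(s)p_v(r)-p_w(r)p_v(s)\big)\,dr\,ds\geq0,
\]
the integrand being non-negative. The left side equals $2\big(E(w)-E(v)\big)\int_0^1p_w\int_0^1p_v$.
\end{proof}

\begin{remark}
Since $p_w$ is increasing, the same double integral with $1$ in place of $p_v$ is non-positive. Hence $E(w)\leq\int_0^1g(s)\,ds=\Re\int_Cf(\tau)\,d\tau$, which is the constant Fourier coefficient of $f$. This recovers the bound $744$ of \cite{BI20}.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We have $\mu_\phi(s)=5$ for all $s$. By Proposition \ref{prop:formula} and Lemma \ref{lem:criterion}, it suffices to show that $\mu_w(s)\geq5$ for every purely periodic $w$ and every $s\in[0,1]$, that is,
\begin{equation}\label{eq:goal-lower}
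\sum_{x\in\Orb(w)}(z^2-5)\,\omega_s(z)\geq0 .
\end{equation}

\subsection{First step: a telescoping identity}
The function $B(x):=x/(x^2+x+1)$ is invariant under $x\mapsto1/x$. Hence
\[
B(\sigma(x))-B(x)=\frac{x-1}{x^2-x+1}-\frac{x}{x^2+x+1}=\frac{x^2-x-1}{x^4+x^2+1}=\delta(x).
\]
Since $\sigma$ permutes $\Orb(w)$, we conclude that
\begin{equation}\label{eq:telescope}
\sum_{x\in\Orb(w)}\delta(x)=0 .
\end{equation}

\subsection{Second step: conclusion}
We have $x^2(z^2-5)=(x^2-x-1)(x^2+x-1)$ and $x^2(z^2-1)=x^4+x^2+1$. Therefore $(z^2-5)\,\omega_s(z)=\delta(x)K(x)$, where
\[
K(x):=\frac{z(z^2-1)(x^2+x-1)}{(z^2-s^2)^2}
=\left(\frac{z^2-1}{z^2-s^2}\right)^2\cdot\frac z{z+1}\cdot\left(x+2-\frac2{x^2-x+1}\right);
\]
the last factor is $(x^2+x-1)/(z-1)$. Each of the three factors is positive and increasing for $x\geq1$, the first because $s^2\leq1$. So $K$ is increasing. As $\delta(x)$ has the sign of $x-\phi$, identity \eqref{eq:telescope} gives
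\[
\sum_{x\in\Orb(w)}\delta(x)K(x)=\sum_{x\in\Orb(w)}\delta(x)\big(K(x)-K(\phi)\big)\geq0 .
\]
This is \eqref{eq:goal-lower}, and Theorem \ref{thm:lower} is proved.\qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Only the upper bound remains. Let $w$ be any purely periodic continued fraction whose period is made of blocks $(1,1)$ and $(2,2)$. This class contains $\M$ and is stable under $w\mapsto w^\op$. By Proposition \ref{prop:formula} and Lemma \ref{lem:criterion}, it suffices to show that $\mu_w(s)\leq\mu_\psi(s)$ for $s\in[0,1]$. Fix $s$ and put
\[
\mu:=\mu_\psi(s),\qquad U(z):=(\mu-z^2)\,\omega_s(z).
\]
Our goal is then
\begin{equation}\label{eq:goal-upper}
\sum_{x\in\Orb(w)}U(z(x))\geq0,
\end{equation}
while the definition of $\mu$ says that
\begin{equation}\label{eq:silver}
U(z(\sqrt2))+U(z(\psi))=0 .
\end{equation}

\subsection{First step: locating the orbit}

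\begin{lemma}\label{lem:orbit}
The set $\Orb(w)$ is contained in $(1,\sqrt3]\cup(2,\phi+1]$.
\end{lemma}

\begin{proof}
The increasing maps $x\mapsto[1;1,x]$ and $x\mapsto[2;2,x]$ send $[\phi,\psi]$ into itself, so $v_i\in[\phi,\psi]$ for odd $i$. For even $i$ we then have $v_i=a_i+1/v_{i+1}\leq2+1/\phi=\phi+1$. Thus $\Orb(w)$ consists of irrational numbers in $(1,\phi+1]$. None of them lies in $(\sqrt3,2)$, since there $\sigma^2(x)=\frac{x-1}{2-x}>\sqrt3+1>\phi+1$.
\end{proof}

In particular, $2\leq z(x)\leq3$ on $\Orb(w)$.

\subsection{Second step: the function $U(z)$}

\begin{lemma}\label{lem:U}
The following statements hold.
\begin{enumerate}
\item[$(i)$] $43/8\leq\mu\leq8$.
\item[$(ii)$] $U$ is decreasing and convex on $[2,3]$.
\item[$(iii)$] $U(\sqrt5)-U(\sqrt8)+U(3)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The number $\mu$ is a weighted mean of $9/2$ and $8$, and the ratio of the weights is
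\[
\frac{\omega_s(\sqrt{9/2})}{\omega_s(\sqrt8)}=3\left(\frac{8-s^2}{9-2s^2}\right)^2\leq3 .
\]
Hence $8\geq\mu\geq\frac14\left(3\cdot\frac92+8\right)=\frac{43}8$.

$(ii)$ In terms of $y=1/z$ we have
\[
U=\frac{y(\mu y^2-1)}{(1-s^2y^2)^2}=-y+\sum_{n\geq1}\big(n\mu-(n+1)s^2\big)s^{2n-2}y^{2n+1}.
\]
By $(i)$, all coefficients in the sum are non-negative, and that of $y^3$ is $\mu-2s^2\geq3$. So $U$ is a convex function of $y\in[1/3,1/2]$, with derivative at least $9y^2-1\geq0$. As $1/z$ is decreasing and convex, the claim follows.

$(iii)$ Write $U(z)=h(z)(\mu/z^2-1)$, where $h(z)=z^{-1}(1-s^2/z^2)^{-2}$ is positive and decreasing on $[2,3]$. Since $5\leq\mu\leq8$,
\[
\frac{U(\sqrt5)-U(\sqrt8)+U(3)}{h(3)}\geq\left(\frac\mu5-1\right)+\left(1-\frac\mu8\right)+\left(\frac\mu9-1\right)=\frac{67\mu}{360}-1 .
\]
This is positive by $(i)$, because $67\cdot43=2881>2880=360\cdot8$.
\end{proof}

\subsection{Third step: conclusion}
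For $x\in\Orb(w)$ define
\[
u(x):=\begin{cases}
U(z(x))-U(z(\sqrt2))&\text{if }x<3/2,\\
U(z(x))&\text{if }3/2<x<2,\\
U(z(x))-U(z(\psi))&\text{if }x>2.
\end{cases}
\]
On $(1,3)$ we have $\sigma(x)>2$ if and only if $x<3/2$. Since $\sigma$ permutes $\Orb(w)$, the first and third cases occur equally often. By \eqref{eq:silver}, the sum in \eqref{eq:goal-upper} is therefore equal to $\sum_{x\in\Orb(w)}u(x)$.

Call $x\in\Orb(w)$ \emph{bad} if $\sqrt2<x<3/2$ or $x>\psi$. If $x$ is not bad, then $u(x)\geq0$. In the first and third cases this holds because $U$ is decreasing. In the second case $x\leq\sqrt3$ by Lemma \ref{lem:orbit}, so that $z^2\leq16/3<43/8\leq\mu$. We now give each bad $x$ a partner $x'\in\Orb(w)$ with $u(x)+u(x')\geq0$.

If $x>5/2$, take $x':=\sigma(x)=x-1\in(3/2,\phi]$. Then $z(x)\leq3$ and $z(x')\leq\sqrt5$, so parts $(ii)$ and $(iii)$ of Lemma \ref{lem:U} give
\[
u(x)+u(x')\geq U(3)-U(\sqrt8)+U(\sqrt5)\geq0 .
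\]

Every other bad point has the form $x=m+\theta$ with $m\in\{1,2\}$ and $1/\psi<\theta<1/2$. Put $c:=m+1/\psi=m-2+\psi$, which is $\sqrt2$ for $m=1$ and $\psi$ for $m=2$. Take
\[
x':=\sigma^2(x)=m-2+1/\theta\in(m,c).
\]
Then $c-x'=(\psi/\theta)(x-c)>4(x-c)$. Since $cx'>\sqrt2>4/3$, we get
\[
z(c)-z(x')=(c-x')\left(1-\frac1{cx'}\right)>\frac{c-x'}4>x-c>z(x)-z(c).
\]
So the mean of $z(x)$ and $z(x')$ is less than $z(c)$. As $U$ is convex and decreasing,
\[
u(x)+u(x')=U(z(x))+U(z(x'))-2U(z(c))\geq0 .
\]

The partners of the bad points in $(\sqrt2,3/2)$, $(\psi,5/2)$ and $(5/2,\phi+1]$ lie in $(1,\sqrt2)$, $(2,\psi)$ and $(3/2,\phi]$, respectively. The last three intervals are disjoint and contain no bad point, and $\sigma$ is injective on $\Orb(w)$. Hence the pairs $\{x,x'\}$ are disjoint, and $\sum_{x\in\Orb(w)}u(x)\geq0$. This proves \eqref{eq:goal-upper}, and with it Theorem \ref{thm:upper}.\qed

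\end{document}
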